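\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{cite}
\newtheorem{lem}{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

UDC 512.542

\begin{center}\textbf{Recognizability by spectrum of wreath products}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsl{Review}: We give general conditions under which a finite group $A$ that is determined by its element orders passes this property to the wreath products $A\wr A_n$ of large degree. It follows that there is one nonabelian simple group $L$ such that, for every sufficiently large $n$, some group with socle $L^n$ is recognizable by spectrum. This solves Problem 20.58(b) of the Kourovka Notebook. It also follows that recognizable groups can have arbitrarily large nonsoluble length.

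~

All groups in this paper are finite. We write $\omega(G)$ for the spectrum of $G$, that is, the set of orders of its elements, and $\pi(G)$ for the set of primes in $\omega(G)$. The prime graph $GK(G)$ has vertex set $\pi(G)$, with distinct $p$ and $q$ adjacent when $pq\in\omega(G)$. Groups with equal spectra are called isospectral. A group $G$ is recognizable if all groups isospectral to it are isomorphic to it, and almost recognizable if they fall into finitely many isomorphism classes. By $A\wr A_n$ we mean the permutational wreath product $A^n\rtimes A_n$.

Gorshkov \cite{Gor} showed that the simple alternating groups other than $A_6$ and $A_{10}$ are recognizable, and the recognition problem has now been solved for all simple groups \cite{Survey,GSV}. Much less is known about groups that are far from simple. The socle of a recognizable group is a direct product of nonabelian simple groups \cite{MazShi}. Mazurov \cite{Maz} proved the recognizability of $Sz(2^7)^2$ and of the wreath product of $Sz(2^7)$ with a Frobenius group of degree $23$ and order $253$. Other recognizable squares were found in \cite{GorMas,WVGZ}. Yang, Gorshkov, Staroletov and Vasil'ev \cite{YGSV} proved that $\operatorname{PSL}_m(2)^k$ is recognizable if $m$ is a power of $2$ and $m\geq56k^2$, which solved Problem 20.58(a) of the Kourovka Notebook \cite{Kou}. Here the simple group has to grow with $k$, because all high direct powers of a fixed group are isospectral. Problem 20.58(b) asks whether there is a \emph{fixed} nonabelian simple group $L$ for which recognizable groups with socle $L^n$ exist for arbitrarily large $n$. The answer is affirmative.

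\textbf{Theorem 1. }\emph{
{\rm(i)} If $L=\operatorname{PSL}_m(2)$, where $m\geq1024$ is a power of $2$, then $L\wr A_n$ is recognizable for all sufficiently large $n$.}

\emph{{\rm(ii)} Let $L$ be an alternating group of sufficiently large degree, or one of the groups $J_1$, $J_4$, $Ly$, the Monster, $E_8(q)$ with $q$ prime, $Sz(2^f)$ with $f\neq5$ an odd prime. Then $L\wr A_p$ is recognizable for all sufficiently large primes $p$.
}

This is a consequence of two general theorems, in which $A$ need not be simple.

\textbf{Theorem 2. }\emph{
Let $A$ be a group and let $n$ be sufficiently large in terms of $A$. If $A^4$ is almost recognizable, then so is $A\wr A_n$. If $A^4$ is recognizable and $A$ has a unique minimal normal subgroup, then $A\wr A_n$ is recognizable.
}

For prime degrees no direct power has to be recognizable. Call $A$ \emph{$k$-closed} if $\omega(X)\neq\omega(A^k)$ for every group $X$ which properly contains $A^k$ and normalizes each of its $k$ direct factors. It suffices to check this when $|X:A^k|$ is prime. A $k$-closed group is $k'$-closed for all $k'\leq k$, as one sees on multiplying $X$ by $A^{k-k'}$.

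\textbf{Theorem 3. }\emph{
Let $A$ be a nontrivial recognizable $3$-closed group. Suppose that for every proper normal subgroup $N$ of $A$ the product of the primes in $\pi(A)\setminus\pi(N)$ does not lie in $\omega(A^3)$. Then $A\wr A_p$ is recognizable for all sufficiently large primes $p$.
}

Recognizability of $A$ alone is not enough: we show at the end of the paper that $A_5\wr A_n$ is not recognizable for odd $n\geq5$.

Theorem 3 can be iterated. Recall that the nonsoluble length of a group is the least number of nonsoluble factors in a normal series whose factors are soluble or are direct products of nonabelian simple groups. To our knowledge, no recognizable group of nonsoluble length greater than $1$ was known.

\textbf{Theorem 4. }\emph{
Let $l\geq2$, let $m$ be sufficiently large in terms of $l$, and let each of the primes $p_2,\dots,p_l$ be sufficiently large in terms of the preceding numbers. Then $(\dots(A_m\wr A_{p_2})\wr\dots)\wr A_{p_l}$ is recognizable. In particular, there are recognizable groups of every nonsoluble length.
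}

The proofs use only a small part of the spectrum to identify the top group. For large degrees this sharpens the recognition theorems of \cite{Gor,GorSym}, and shows that $A_n$ and $S_n$ are determined by their prime simplicial complexes in the sense of \cite{LR}.

\textbf{Theorem 5. }\emph{
Let $T$ be $A_n$ or $S_n$, where $n$ is sufficiently large. If $\omega(G)$ and $\omega(T)$ contain the same products of at most four distinct primes, then $G\simeq T$.
}

We do not compute the bounds on the degrees. As in \cite{Gor}, we read off the spectra of certain centralizers from the spectrum of the group. The elements we centralize are products of three or four long cycles, supplied by Vinogradov's theorem. The point is that such an element has fixed points on every chief factor below $A_n$, whereas its centralizer in $A^n$ is only $A^3$ or $A^4$.

\medskip
\textbf{\S 1. Preliminaries}
\medskip

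Put $\Omega=\{1,\dots,n\}$. The radical of a group is its largest soluble normal subgroup. A coclique of a graph is a set of pairwise non-adjacent vertices. We will use the elementary bound $|\Aut X|\leq2^{(\log_2|X|)^2}$.

\begin{lem}\label{coprime}
Let $K\trianglelefteq G$, $y\in G$ and $(|y|,|K|)=1$.

{\rm(i)} If $U_0\trianglelefteq U\leq K$ are $y$-invariant, then $C_{U/U_0}(y)=C_U(y)U_0/U_0$ and $[U,y,y]=[U,y]$. For every prime $r$ there is a $y$-invariant Sylow $r$-subgroup in $K$.

{\rm(ii)} A subgroup $H$ with $HK=G$ contains a conjugate of $y$. Cyclic subgroups of order $|y|$ with conjugate images in $G/K$ are conjugate in $G$.
\end{lem}
\textsl{Proof.} These are standard consequences of the Schur--Zassenhaus theorem; see \cite[Chapters 3, 4]{Isa}.

\begin{lem}\label{radical}
A group is almost recognizable if and only if every group isospectral to it has trivial radical.
\end{lem}
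\textsl{Proof.} See \cite{MazShi}.

\begin{lem}\label{coclique}
Let $\Pi$ be a coclique of $GK(G)$ with $|\Pi|\geq3$. Then there are $K\trianglelefteq G$ and a nonabelian simple group $S$ such that $S\leq G/K\leq\Aut S$ and at most one prime of $\Pi$ divides $|G|/|S|$.
\end{lem}
\textsl{Proof.} See \cite[Lemma 10]{GorSt}.

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group and let all primes of $\pi(S)$ be at most $c$.

{\rm(i)} All primes of $\pi(\Aut S)$ are at most $c$, and $|S|$ is bounded in terms of $c$.

{\rm(ii)} If $S$ is not alternating, then the cocliques of $GK(S)$ have size $o(c/\log c)$ as $c\to\infty$, uniformly in $S$.
\end{lem}
\textsl{Proof.} For the first claim of (i) see \cite[Lemma 14]{Vak}. The second follows from the classification and Zsigmondy's theorem. By \cite{VasVd}, cocliques have bounded size in sporadic and exceptional groups, and size $O(l)$ in a classical group of untwisted rank $l$. Let $S$ be such a classical group with field parameter $u$, let $l$ be large, and let $i$ be the even number among $l-1$ and $l$. The prime divisors of $u^i-1$ lie in $\pi(S)$. By \cite[Theorem 1]{Ste}, the greatest of them exceeds $i\exp(\log i/(104\log\log i))$ once $i$ exceeds a constant which is the same for all prime powers $u$. Hence $l=o(c/\log c)$.

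\begin{lem}\label{perm}
{\rm(i)} Let $n$ be large and let $H\leq A_n$ have index less than $\binom n5$. Then there is an $H$-invariant set $\Delta\subset\Omega$ with $|\Delta|\leq4$ and $\Alt(\Omega\setminus\Delta)\leq H$.

{\rm(ii)} If $T^j$, with $T$ simple, is a minimal normal subgroup of a primitive group $P$ of degree $d$, then $2^j\leq d$ and $|P|\leq d\,|\Aut(T^j)|$.
\end{lem}
\textsl{Proof.} For (i) see \cite[Theorem 5.2A]{DM}. The first inequality in (ii) follows from the O'Nan--Scott theorem \cite[Chapter 4]{DM}. The second holds because the centralizer of a transitive group is semiregular.

\begin{lem}\label{primes}
{\rm(i)} Every large odd number $n$ is a sum of three, and every large even number $n$ is a sum of four, distinct primes greater than $0.23n$.

{\rm(ii)} Let $n$ be large in terms of $k$, let $n_1,\dots,n_k\in[n-3,n]$ be odd, and let $r$ be a prime. Then there are $3k$ distinct primes $q_{ij}>0.3n$, different from $r$, with $q_{i1}+q_{i2}+q_{i3}=n_i$ and with the following property. If an element of $A_n^k$ has order $\prod q_{ij}$, then, after renumbering the factors, its $i$-th component is a product of three disjoint cycles of lengths $q_{i1},q_{i2},q_{i3}$.
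\end{lem}
\textsl{Proof.} By Vinogradov's theorem with summands in an interval (a special case of \cite[Corollary 1.7]{GT}), a large odd $m$ has at least $\delta m^2/\log^3m$ representations as a sum of three primes from $(0.31m,0.35m)$, where $\delta>0$ is absolute. Only $O(m)$ of them have a repeated summand or a summand in a given set of bounded size. This yields (i); for even $n$ we first subtract a prime from $(0.24n,0.25n)$.

In (ii) choose the triples one after another, so that no three primes other than those of a single triple have sum within $3k$ of $n$. At each step this forbids only boundedly many values of the new primes. A component of an element of order $\prod q_{ij}$ has at most three nontrivial cycles, each of prime length. So every $q_{ij}$ occurs exactly once, and each component has exactly three cycles, of total length at least $k(n-3)-(k-1)n=n-3k$. Their lengths therefore form one of the chosen triples.

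\begin{lem}\label{split}
Let $n$ be large in terms of the groups $B_0$ and $B$, and let a subgroup $X$ of $B_0\times(B\wr A_n)$ map onto $A_n$. Then a conjugate of $X$ by an element of $B^n$ contains the standard complement $A_n$.
\end{lem}
\textsl{Proof.} Fix a prime $\ell\geq5$ not dividing $|B_0||B|$. Every $\ell$-cycle lifts to an element of $X$ of order $\ell$. Such a lift lies in $B\wr A_n$ and, in the imprimitive action on $B\times\Omega$, moves only the fibres over the support of the cycle. Take two $\ell$-cycles whose supports share one point and whose commutator is $(1,2,3)$. The commutator $t_3$ of their lifts has order $3$ and moves only the fibres over $1,2,3$. For $i\geq4$ let $t_i$ be the conjugate of $t_3$ by a lift of an $\ell$-cycle which fixes $1,2$ and takes $3$ to $i$. All the $t_i$ induce the same map from the first fibre to the second. Conjugating by an element of $B^n$, we can give trivial labels to this map and to the maps from the second fibre to the $i$-th induced by the $t_i$. Since $t_i^3=1$, we then have $t_i=(1,2,i)$. These elements generate $A_n$.

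\begin{lem}\label{invariant}
Let $n>\max(|B|,2)$ and let $K\leq B^n$ be $A_n$-invariant. Put
$$D=\{b\mid(b,b^{-1},1,\dots,1)\in K\},\qquad D_0=\{b\mid(b,1,\dots,1)\in K\}.$$
Then $D$ is a group, $D_0\trianglelefteq D$, and $D/D_0$ is abelian. If $(b_1,\dots,b_n)\in K$, then $b_i^{-1}b_j\in D$ for all $i,j$. An element $(b_1,\dots,b_n)$ of $D^n$ lies in $K$ if and only if $b_1\cdots b_n\in D_0$.
\end{lem}
\textsl{Proof.} Every element of $K$ has two equal coordinates, so $K$ is $S_n$-invariant. Taking the commutator of $(b_1,\dots,b_n)$ with the transposition $(i,j)$ gives $b_i^{-1}b_j\in D$. Clearly $D=D^{-1}$, and $D_0$ is a group contained in and normalized by $D$. For $a,b\in D$ the commutator of $(a,a^{-1},1,\dots)$ and $(b,1,b^{-1},\dots)$ shows that $[a,b]\in D_0$. Since $(ab,a^{-1}b^{-1},1,\dots)\in K$, it follows that $ab\in D$. Finally, multiplication by permuted copies of the elements $(b,b^{-1},1,\dots,1)$ turns any element of $D^n$ into one of the form $(a,1,\dots,1)$, and preserves the product of the coordinates modulo $D_0$.

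\medskip
\textbf{\S 2. Fixed points}
\medskip

Let $G/K\simeq A_n$. Call $y\in G$ \emph{admissible} if $(|y|,|K|)=1$ and the image $\overline y\in A_n$ is a product of disjoint cycles whose lengths are distinct primes greater than $n/5$. There are at most four such cycles, so $|y|\leq n^4$. By Lemma \ref{coprime}, the subgroup $\langle y\rangle$ is determined up to conjugacy by the cycle type of $\overline y$. Moreover, a normal subgroup of $G$ that does not lie in $K$ contains $y$.

In this section $n$ exceeds an absolute constant, $y$ is admissible, and $F$ is an algebraically closed field of prime characteristic $r$ not dividing $|y|$. Modules are nonzero and finite-dimensional. Fixed points of $\overline y$ count as orbits.

Our aim is Lemma \ref{fixed}. For related results see \cite{ZavMaz}, and \cite{APV,Sta} for complex representations of $A_n$. We reduce to quasisimple groups in the manner of Feit and Tits \cite{FT}. The number $j$ in the proof of Lemma \ref{quasi} is a version of the rank of a module studied in \cite{KLT}.

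\begin{lem}\label{sympl}
Let $G$ be generated by the conjugates of $y$, and let $V$ be a faithful irreducible $FG$-module. Suppose that all abelian normal subgroups of $G$ are central, but some nilpotent normal subgroup is not. Then $C_V(y)\neq0$.
\end{lem}
\textsl{Proof.} All proper normal subgroups of $G$ lie in $K$. Let $Q$ be minimal among the noncentral nilpotent normal subgroups. Then $Q$ is a nonabelian group of prime power order coprime to $r$, its centre $Z$ acts by scalars, and $\overline Q=Q/Z$ is a noncyclic abelian chief factor of $G$. In particular $C_G(\overline Q)\leq K$.

Let $g\in\langle y\rangle$ have prime order $q$. The group $A_q$ is generated by two $q$-cycles, and $\Omega$ is covered by a chain of six overlapping $q$-sets. Hence twelve conjugates of $\langle g\rangle$ generate a subgroup $H$ with $HK=G$. None of them centralizes $[\overline Q,H]$, by Lemma \ref{coprime}, so the kernel of $H$ on $[\overline Q,H]$ lies in $K$. Thus $|\Aut[\overline Q,H]|\geq n!/2\geq2^n$, while $|[\overline Q,H]|\leq|[\overline Q,g]|^{12}$. We obtain
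$$|\overline Q:C_{\overline Q}(g)|\geq2^{\sqrt n/12}>|y|^2.$$
The same inequality then holds for all nontrivial $g\in\langle y\rangle$.

The Brauer character of $V$ restricts to an ordinary character of the $r'$-group $Q\langle y\rangle$. Let $\chi$ be an irreducible constituent of it. Exactly one irreducible character of $Q$ lies over a given faithful character of $Z$, and its degree is $|\overline Q|^{1/2}$. As $\langle y\rangle$ is cyclic, $\chi$ extends such a character. In a representation affording $\chi$, a transversal of $Z$ in $Q$ is a basis of the matrix algebra, and conjugation by $g$ permutes this basis up to scalars. Therefore $|\chi(g)|^2\leq|C_{\overline Q}(g)|<\chi(1)^2/|y|^2$ for $1\neq g\in\langle y\rangle$. So the sum of $\chi$ over $\langle y\rangle$ is nonzero, and $C_V(y)\neq0$.

\begin{lem}\label{quasi}
Let $G$ be $A_n$ or its double cover $2.A_n$, let $\overline y$ have at least three orbits, and let $V$ be an irreducible $FG$-module. Then $C_V(y)\neq0$.
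\end{lem}
\textsl{Proof.} Assume that $C_V(y)=0$. We identify each permutation of odd order with its unique preimage of odd order; this respects powers and conjugation. Choose $\ell\in\{3,5\}$ different from $r$, and a primitive $\ell$-th root of unity $\zeta\in F$.

We first construct a family $\mathcal T$ of $O(\sqrt n)$ disjoint $\ell$-cycles such that every nontrivial element of $\langle y\rangle$ conjugates some member of $\mathcal T$ to the inverse of a member. It suffices to do so for each cycle of $y$. Identify its support with $\mathbb Z/q\mathbb Z$, so that $\langle y\rangle$ acts by translations. Put $t_a=(a,a+1,\dots,a+\ell-1)$, and take an integer $h$ prime to $\ell$ with $\sqrt q\leq h\leq\sqrt q+2$. The cycles
$$t_{-\ell i}\quad(1\leq i\leq h),\qquad t_{mh}^{-1}\quad(0\leq m\leq q/(2h))$$
are disjoint. Every integer $d\in[\ell h,q/2]$ has the form $mh+\ell i$ with $m$ and $i$ in these ranges, so these cycles serve for the translations by $\pm d$. For each $d$ with $1\leq d<\ell h$ we add a new $\ell$-cycle and the inverse of its translate by $d$. All supports can be kept disjoint, since only $O(\sqrt q)$ points are used in total.

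Let $j$ be the greatest number for which there are $j$ disjoint $\ell$-cycles with a common eigenvector of eigenvalue $\zeta$. Suppose that $j\geq|\mathcal T|$. Any two families of $|\mathcal T|$ disjoint $\ell$-cycles are conjugate, so there is $v\neq0$ with $tv=\zeta v$ for all $t\in\mathcal T$. For $1\neq g\in\langle y\rangle$ some member of $\mathcal T$ multiplies $gv$ by $\zeta^{-1}$. Hence $gv$ has zero component in the weight space of $\langle\mathcal T\rangle$ containing $v$. Thus $\sum_{g\in\langle y\rangle}gv\neq0$, a contradiction.

So $s=\ell j$ is $O(\sqrt n)$. By the maximality of $j$, every $\ell$-cycle disjoint from our $j$ cycles acts trivially on their common $\zeta$-eigenspace. These $\ell$-cycles generate the full preimage of $A_{n-s}$, because a double transposition lifts to an element of order $4$ in $2.A_n$. Hence $V$ is an $A_n$-module with a nonzero vector fixed by $A_{n-s}$. As $V$ is nontrivial, $s\geq3$. We obtain nonzero vectors $v(\mathbf a)$, indexed by the $s$-tuples $\mathbf a=(a_1,\dots,a_s)$ of distinct points, with $gv(\mathbf a)=v(g\mathbf a)$ for $g\in A_n$.

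Let $q>1$ be the length of a cycle of $y$; note that $q\leq n-2$. If $c$ is a $q$-cycle whose support contains $\mathbf a$, then
\begin{equation}\label{rel}
\sum_{i=0}^{q-1}v(c^i\mathbf a)=0,
\end{equation}
since this vector is fixed by any permutation of the cycle type of $y$ having $c$ as a cycle. Given $\mathbf a$ and two further points $b_1,b_2$, choose such a cycle $c$ that fixes $b_1$ and $b_2$, takes $a_1$ to $a_2$, and takes all other entries of $\mathbf a$ to points outside $\mathbf a$. Then $c^i\mathbf a$ contains both $a_1$ and $a_2$ only for $i=0$. Write (\ref{rel}) for $\tau c\tau^{-1}$ and $\tau\mathbf a$, where $\tau$ runs through $\langle(a_1,b_1),(a_2,b_2)\rangle$, and add the four relations with the signs of $\tau$. For $i\neq0$ the tuple $c^i\mathbf a$ is fixed by one of the two transpositions, so these terms cancel. What remains is
$$v(a_1,a_2,\dots)-v(b_1,a_2,\dots)=v(a_1,b_2,\dots)-v(b_1,b_2,\dots).$$

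The same holds for any two positions. So the difference $w_m(a,b)$ of two vectors whose tuples have $a$ and $b$ in position $m$, and agree elsewhere, does not depend on the other entries. Hence $w_m(a,b)+w_m(b,b')=w_m(a,b')$, and $e_a-e_b\mapsto w_m(a,b)$ defines a homomorphism to $V$ from the sum-zero submodule of the permutation module $F^n$. If all these homomorphisms are zero, then $v(\mathbf a)$ is constant and $V$ is trivial. Therefore $V$ is the nontrivial composition factor of $F^n$. There are at most two other factors, and they are trivial. Since $\dim C_{F^n}(y)\geq3$, we get $C_V(y)\neq0$, a contradiction.

\begin{lem}\label{fixed}
Let $\overline y$ have at least three orbits. Then $C_V(y)\neq0$ for every $FG$-module $V$. Consequently, if $U_0\leq U\leq K$ are normal in $G$, then $\pi(C_{U/U_0}(y))=\pi(U/U_0)$.
\end{lem}
\textsl{Proof.} Let $q_1,\dots,q_k$ be the lengths of the nontrivial cycles of $\overline y$. We use induction on $k\leq4$, the case $k=0$ being obvious; each step lowers $n$ by at most $9$. By Lemma \ref{coprime} we may replace $G$ with a minimal supplement to $K$. Then $K\leq\Phi(G)$ is nilpotent, and $G$ is perfect and generated by the conjugates of $y$. We may assume that $V$ is irreducible and nontrivial and, after factoring out its kernel, faithful. If all abelian normal subgroups of $G$ are central, then Lemma \ref{sympl} applies when $K\not\leq Z(G)$, and Lemma \ref{quasi} applies when $K\leq Z(G)$.

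Otherwise, by Clifford's theorem, $V$ is induced from a module $V_0$ of a maximal subgroup $H$, and $H\geq K$. It suffices to show that, after conjugating $y$, the group $\langle y\rangle\cap H$ fixes a nonzero vector of $V_0$. Take a maximal family of disjoint $3$-cycles lying outside $H/K$. It is not empty.

If it has at least $k$ members, choose disjoint sets $\Delta_i$ of sizes $q_i$, each containing the support of a member. The group $\Alt(\Delta_i)$ is generated by $q_i$-cycles, so it contains a $q_i$-cycle $c_i\notin H/K$. We may assume that $\overline y=c_1\cdots c_k$, and then $\langle y\rangle\cap H=1$.

If it has fewer than $k$ members, then its support $\Gamma$ has at most $9$ points and $\Alt(\Omega\setminus\Gamma)\leq H/K$. Now choose $\overline y=c_1\cdots c_k$ so that the support of $c_1$ contains $\Gamma$ and $c_1\notin H/K$. The image of $\langle y\rangle\cap H$ is $\langle c_2\cdots c_k\rangle$, and we apply the induction hypothesis to the preimage of $\Alt(\Omega\setminus\Gamma)$ acting on $V_0$.

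For the last claim we may assume that $U_0=1$. Let $R\neq1$ be a Sylow subgroup of $U$. Then $N_G(R)K=G$, so we may assume that $y\in N_G(R)$. Apply the first claim to $N_G(R)$ acting on the largest elementary abelian subgroup of $Z(R)$.
\smallskip

The next statement is of Hall--Higman--Shult type; compare \cite{Fla}.

\begin{lem}\label{free}
Let $n=p$ be a prime not dividing $|K|$, and let $x\in G$ have order $p$. If $V$ is an abelian chief factor of $G$ within $K$ and $C_V(x)=1$, then $[K,x]$ centralizes $V$.
\end{lem}
\textsl{Proof.} Let $V$ be an $r$-group. Regard it as a module and factor out $C_K(V)$, so that $K$ is faithful on $V$ and $O_r(K)=1$. Suppose that $[Q,x]\neq1$ for an $x$-invariant Sylow $s$-subgroup $Q$ of $K$ with $s\neq r$. Let $H$ be generated by the elements of order $p$ in $N_G(Q)$. Then $HK=G$, and $H$ is generated by the $H$-conjugates of $x$, by Sylow's theorem. Also $[Q,x]\leq Q\cap H$, whence $[Q\cap H,x]\neq1$. Choose an $FH$-composition factor $U$ of $V\otimes F$ on which $[Q\cap H,x]$ acts nontrivially. Then $C_U(x)=0$.

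By Lemma \ref{sympl}, the image of $H$ in $GL(U)$ has a noncentral abelian normal subgroup. It has at least two weight spaces, which $H$ permutes transitively. Some conjugate of $x$ moves one of them, and so has a nonzero fixed vector; a contradiction.

Thus $K=C_K(x)R$, where $R$ is an $x$-invariant Sylow $r$-subgroup. So $[K,x]=[R,x]$ is a normal $r$-subgroup of $K$, and is trivial.

\medskip
\textbf{\S 3. Groups isospectral to a wreath product}
\medskip

In the next lemma the existence of an alternating factor of degree close to $n$ is in the spirit of \cite{Vak,GorSt}. Lemma \ref{fixed} gives the exact degree.

\begin{lem}\label{top}
Let $n$ be large. Suppose that a product of at most four distinct primes greater than $n/5$ lies in $\omega(G)$ exactly when their sum is at most $n$. Then $G$ has a normal subgroup $K$ such that $G/K$ is $A_n$ or $S_n$ and all primes of $\pi(K)$ are at most $n/5$.
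\end{lem}
\textsl{Proof.} All primes of $\pi(G)$ are at most $n$, and the primes in $(n/2,n]$ form a coclique $\Pi$ of size $(1+o(1))n/(2\log n)$. Take $K$ and $S$ from Lemma \ref{coclique}. By Lemma \ref{simple}(ii) we have $S\simeq A_m$, and $m<2n$ by Bertrand's postulate. At least two primes in $(4n/5,n]$ divide $|S|$ and do not divide $|K|$. The smaller one, $q$, satisfies $m/5<q\leq m-2$. Apply Lemma \ref{fixed} to an element of order $q$ mapping to a $q$-cycle. It shows that $qr\in\omega(G)$ for every $r\in\pi(K)$, and hence $r\leq n/5$.

Write $n$ as a sum of primes as in Lemma \ref{primes}(i). Their product lies in $\omega(G)$ and is prime to $|K|$, so it lies in $\omega(S_m)$. Thus $n\leq m$. Now write $m$ in the same way. These primes exceed $n/5$ and their product lies in $\omega(G)$, so $m\leq n$.

\begin{lem}\label{centralizer}
Let $n$ be large in terms of $A$ and let $\omega(G)=\omega(A\wr A_n)$. Then $G$ has a normal subgroup $K$ such that $G/K$ is $A_n$ or $S_n$ and $\pi(K)=\pi(A)$. Let $G_0$ be the preimage of $A_n$. If $y\in G_0$ is admissible and $\overline y$ has $k$ cycles and no fixed points, then $\omega(C_K(y))=\omega(A^k)$.
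\end{lem}
\textsl{Proof.} Take $K$ from Lemma \ref{top}. All elements of order $|y|$ in $S_n$ have the cycle type of $\overline y$, so all cyclic subgroups of order $|y|$ in $G$ are conjugate. Since $\langle\overline y\rangle$ is its own centralizer in $S_n$, we have $C_G(y)=\langle y\rangle\times C_K(y)$. So $\omega(C_K(y))$ consists of the numbers $m$ prime to $|y|$ with $m|y|\in\omega(G)$. The same applies to $A\wr A_n$, where the corresponding centralizer is $A^k$. By Lemma \ref{primes} we can take $k\geq3$, and then Lemma \ref{fixed} gives $\pi(K)=\pi(A)$.

\begin{lem}\label{embed}
Let $n$ be large in terms of $c$, let $G/K\simeq A_n$, and let $y\neq1$ be admissible. Suppose that $K$ has trivial radical, all primes of $\pi(K)$ are at most $c$, and $|C_K(y)|\leq c$. Then there are direct products $M_0$ and $M$ of nonabelian simple groups, possibly trivial and of orders bounded in terms of $c$, such that $G$ can be identified with a subgroup $K\rtimes A_n$ of $B_0\times(B\wr A_n)$, where
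$$B_0=\Aut M_0,\qquad B=\Aut M,\qquad M_0\times M^n\leq K\leq B_0\times B^n,$$
and $A_n$ is the standard complement.
\end{lem}
\textsl{Proof.} Let $\Lambda$ be the set of simple factors of the socle of $K$. For $S\in\Lambda$ the number $|y|$ is prime to $|\Aut S|$ by Lemma \ref{simple}(i). So the $\langle y\rangle$-orbit of $S$ contributes a diagonal subgroup isomorphic to $S$ to $C_K(y)$. Hence $|S|\leq c$, the element $y$ has at most $c$ orbits on $\Lambda$, and $|\Lambda|\leq cn^4$.

Let $\Lambda_0$ be a $K$-orbit on $\Lambda$ and let $H$ be its stabilizer in $G$. Lemma \ref{perm}(i), applied to $H/K$, gives a set $\Delta$. The $G$-orbit of $\Lambda_0$ maps equivariantly onto the set of $|\Delta|$-subsets of $\Omega$. If $|\Delta|\geq2$ and $q$ is a prime divisor of $|y|$, then $y$ has at least $\binom q2/q>c$ orbits on these subsets, which is impossible. So $H/K$ is $A_n$ or a point stabilizer $A_{n-1}$.

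We claim that an element $z\in\langle y\rangle\cap H$ of prime order acts trivially on $\Lambda_0$. Suppose that it moves $S$, and take a maximal chain of blocks of $H$ from $\{S\}$ to $\Lambda_0$. Let $\Gamma$ be the first block stabilized by $z$. The stabilizer $H_\Gamma$ induces a primitive group $P$ on the translates of the preceding block inside $\Gamma$, and $z$ has nontrivial image in $P$. Since $K$ is transitive on $\Lambda_0$, we have $H_\Gamma K=H$, and the image of $K_\Gamma$ in $P$ is transitive. The kernel of $H_\Gamma\to P$ does not contain $z$, so it lies in $K$, and $|P|\geq(n-1)!/2$. On the other hand, the image of $K_\Gamma$ contains a minimal normal subgroup $T^j$ of $P$, and $|T|$ is bounded in terms of $c$ by Lemma \ref{simple}(i). Lemma \ref{perm}(ii) now gives $|P|\leq2^{O(\log^2n)}$. This contradiction proves the claim.

It follows that the members of $\Lambda_0$ lie in distinct $\langle y\rangle$-orbits, so $|\Lambda_0|\leq c$. Let $M_0$ be the product of the minimal normal subgroups of $K$ that are normal in $G$. For $i\in\Omega$ let $M_i$ be the product of those whose normalizer is the stabilizer of $i$. These groups have bounded order, their direct product is the socle of $K$, and $G$ permutes $M_1,\dots,M_n$ as it permutes $\Omega$. Put $M=M_1$. The actions of $G$ on the socle and on $\Omega$ embed $G$ into $B_0\times(B\wr A_n)$, because the socle has trivial centralizer in $K$. It remains to apply Lemma \ref{split}.

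\begin{lem}\label{odd}
Let $Z(A)=1$, let $n$ be large in terms of $A$ and $k$, and let $W=A\wr A_n$. The case $A=1$ is allowed.

{\rm(i)} Every automorphism of $W$ preserves $A^n$. It acts on $W/A^n$ as conjugation by some $\sigma\in S_n$, and permutes the $n$ factors of $A^n$ according to $\sigma$.

{\rm(ii)} Let $X$ contain $W^k$ with prime index and normalize each of its $k$ factors. If $\omega(X)=\omega(W^k)$, then the permutations $\sigma$ induced on these factors by the elements of $X$ are all even.
\end{lem}
\textsl{Proof.} (i) The group $A^n$ is the largest normal $\pi(A)$-subgroup of $W$. Fix a prime $q\in(n/2,n)$. The elements of order $q$ in the stabilizer of $i\in\Omega$ centralize the $i$-th factor. They generate a normal subgroup of this stabilizer which contains $A_{n-1}$, and hence contains all elements with coordinates $a,a^{-1}$ in two positions other than $i$ and $1$ elsewhere. As $Z(A)=1$, their common centralizer in $A^n$ is exactly the $i$-th factor. This proves (i).

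(ii) Suppose that $g\in X$ induces an odd permutation on the first factor. Then $|X:W^k|=2$. Multiplying $g$ by an element of $W^k$, we may assume that its permutation on the $i$-th factor consists of three cycles of lengths $q_{ij}$ as in Lemma \ref{primes}(ii), at most one transposition, and at most one fixed point. Put $d=\prod q_{ij}$. Let $(1,2)$ be the transposition on the first factor, and let $e$ be the exponent of a Sylow $2$-subgroup of $A$.

If $a$ belongs to the copy of $A$ at the point $1$ of the first factor, then $(ga)^2=g^2a^ga$, and $a^g$ lies in the copy at the point $2$. So we can arrange that the coordinate of $g^2$ at the point $1$ has order $e$. Then $2ed$ divides $|g|$. Hence $2ed\in\omega(W^k)$ and $2d\in\omega(A_n^k)$. But by Lemma \ref{primes}(ii) each component of an element of order $d$ in $A_n^k$ has three cycles of distinct odd lengths and at most three fixed points. Its centralizer therefore has odd order, a contradiction.

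\medskip
\textbf{\S 4. Proof of Theorem 2}
\medskip

Let $W=A\wr A_n$ and $\omega(G)=\omega(W)$. Take $K$ and $G_0$ from Lemma \ref{centralizer}. By Lemma \ref{primes} there is an admissible $y\in G_0$ whose image has cycles of lengths $q_1,\dots,q_k$ and no fixed points, where $k\in\{3,4\}$. Put $C=C_K(y)$. Then $C\times A^{4-k}$ is isospectral to $A^4$.

If $A^4$ is almost recognizable, then $C$ has trivial radical by Lemma \ref{radical}. By Lemma \ref{fixed}, so does $K$, and hence so does $G$. Thus $W$ is almost recognizable.

Now let $A^4$ be recognizable and let $A$ have a unique minimal normal subgroup. Then $C\simeq A^k$ by the Krull--Remak--Schmidt theorem. Apply Lemma \ref{embed} to $G_0$. We may take $y$ in the complement $A_n$, so that $C$ consists of the elements of $K$ whose coordinates are constant on the orbits of $y$.

Suppose that $M=1$. Then $G_0\simeq A^k\times A_n$. For an odd $r\in\pi(A)$ the exponent of a Sylow $r$-subgroup of $G$ is the maximum of the corresponding exponents for $A$ and $A_n$. In $W$ it is their product, a contradiction. So $M\neq1$.

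We have $M_0\times M^k\leq C\leq B_0\times B^k$, and $C\simeq A^k$ has exactly $k$ minimal normal subgroups. Hence $M_0=1$, and these subgroups are the $k$ copies of $M$. In $A^k$ the centralizer of all minimal normal subgroups but one is the direct factor containing the remaining one. Therefore $C=P_1\times\dots\times P_k$, where $P_i\simeq A$ consists of the elements of $C$ that are trivial outside the $i$-th orbit of $y$.

Take $D$ and $D_0$ from Lemma \ref{invariant}. By that lemma, the tuple equal to $b$ on the $i$-th orbit and to $1$ elsewhere lies in $K$ if and only if $b\in D$ and $b^{q_i}\in D_0$, that is, $b\in D_0$. Thus $D_0\simeq A$ and $C\leq D_0^n$. For $b\in D$ the tuple equal to $b^{q_2}$ on the first orbit, to $b^{-q_1}$ on the second and to $1$ elsewhere lies in $C$. Hence $D=D_0$. Every element of $K$ is now the product of a constant tuple and an element of $D_0^n\leq K$. The constant tuple lies in $C$, so $K=D_0^n$ and $G_0\simeq W$. Lemma \ref{odd}(ii) with one factor shows that $G=G_0$. Theorem 2 is proved.

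\medskip
\textbf{\S 5. Proof of Theorem 3}
\medskip

Let $W=A\wr A_p$ and $\omega(G)=\omega(W)$. Take $K$ and $G_0$ from Lemma \ref{centralizer}. Let $x\in G_0$ have order $p$, and let $y\in G_0$ be admissible with three cycles, of lengths $q_1,q_2,q_3$, and no fixed points. Then
$$C_K(x)\simeq A,\qquad\omega(C_K(y))=\omega(A^3),$$
and $A$ has trivial radical by Lemma \ref{radical}. Let $E$ be generated by all elements of order $p$ in $G$, and put $N=[K,E]$. The group $E$ is perfect and $G_0=KE$. By Lemma \ref{coprime} we have $K=NC_K(x)$. By Lemma \ref{free}, the group $N$ centralizes every abelian chief factor $V$ of $G_0$ with $C_V(x)=1$.

\begin{lem}\label{piN}
$\pi(N)=\pi(A)$.
\end{lem}
\textsl{Proof.} Put $N_1=K\cap E\geq N$. Then $G/N_1$ embeds into $G/K\times G/E$, and $|G/E|\leq2|A|$. Let $r\in\pi(A)$ and let $r^j$ be the least power of $r$ exceeding $2|A|$. Write $p-r^j-2$ as a sum of primes as in Lemma \ref{primes}(i), and let $d$ be their product. There is an even permutation made up of cycles of these lengths, an $r^j$-cycle, and either a transposition or two fixed points. Placing an element of order $r$ at one point of the $r^j$-cycle, we see that $r^{j+1}d\in\omega(W)$. If $r\notin\pi(N_1)$, then $r^{j+1}d\in\omega(G/N_1)$, and so $r^{j+1}d\in\omega(S_p)$. This means that $r^{j+1}\leq r^j+2$, which is false. Hence $\pi(N_1)=\pi(A)$.

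The group $E/N$ is a perfect central extension of $A_p$, so $|N_1:N|\leq2$. If $|N|$ is even, we are done. If $|N|$ is odd, then $N$ is soluble, so $C_N(x)=1$ and $K/N\simeq A$. Since $N_1/N$ is central in $K/N$, we get $N_1=N$.

\begin{lem}\label{NK}
$N=K$, and the radical of $K$ is trivial.
\end{lem}
\textsl{Proof.} Suppose that $N\neq K$. Then $C_N(x)$ is a proper normal subgroup of $C_K(x)\simeq A$. Put $\rho=\pi(A)\setminus\pi(C_N(x))$. Let $V$ be a chief factor of $G_0$ within $N$ whose order is divisible by some $r\in\rho$. By Lemma \ref{coprime}, $r$ does not divide $|C_V(x)|$. If $V$ were nonabelian, then $C_V(x)$ would contain a copy of its simple factor, as in the proof of Lemma \ref{embed}. So $V$ is an $r$-group with $C_V(x)=1$, and $N$ centralizes $V$.

It follows that $N$ has a normal $r$-complement for every $r\in\rho$. Let $N_2$ be the intersection of these complements. Then $N/N_2$ is nilpotent, and $\pi(N/N_2)=\rho$ by Lemma \ref{piN}. By Lemma \ref{fixed}, the nilpotent group $C_{N/N_2}(y)$ has an element of order $\prod_{r\in\rho}r$. So this number lies in $\omega(C_K(y))=\omega(A^3)$, contrary to the hypothesis. Thus $N=K$.

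Suppose that $V$ is an abelian minimal normal subgroup of $G_0$. Then $C_V(x)$ lies in the radical of $C_K(x)$ and is trivial. So $K=N$ centralizes $V$. By Lemma \ref{fixed}, the group $C_K(y)$ has a central subgroup $Z$ of prime order. But then
$$\omega(A^3\times Z)=\omega(C_K(y)\times Z)=\omega(C_K(y))=\omega(A^3),$$
and $A$ is not $3$-closed. The lemma is proved.
\smallskip

Now apply Lemma \ref{embed} to $G_0$ and the admissible element $x$. We may take $x$ and $y$ in the complement $A_p$. Since $K=N\leq E$ and $p$ does not divide $|B_0|$, we have $K\leq B^p$. The group $E$ is the normal closure $[K,A_p]A_p$ of $A_p$ in $G_0$, so $K=[K,A_p]$. In the notation of Lemma \ref{invariant} this gives $K\leq D^p$, and hence
$$K=\{(b_1,\dots,b_p)\in D^p\mid b_1\cdots b_p\in D_0\}.$$
As $p$ and the $q_i$ do not divide $|D|$, we obtain $D_0\simeq C_K(x)\simeq A$ and
$$C_K(y)\simeq\{(b_1,b_2,b_3)\in D^3\mid b_1^{q_1}b_2^{q_2}b_3^{q_3}\in D_0\}.$$
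The last group contains $D_0^3$ with index $|D:D_0|^2$, normalizes its three factors, and is isospectral to $A^3$. Since $A$ is $3$-closed, $D=D_0$. Thus $G_0\simeq W$, and $G=G_0$ by Lemma \ref{odd}(ii). Theorem 3 is proved.

\medskip
\textbf{\S 6. Proofs of Theorems 1, 4 and 5}
\medskip

\begin{lem}\label{closed}
If $A$ is $4k$-closed and $Z(A)=1$, then $W=A\wr A_n$ is $k$-closed for all large $n$. In particular, $A_n$ is $k$-closed when $n$ is large in terms of $k$.
\end{lem}
\textsl{Proof.} Suppose that $X$ contains $W^k$ with prime index $r$, normalizes its factors, and has the same spectrum. Let $K=A^{nk}$ be the product of the base groups, and let $Y$ be the kernel of the action of $X$ on $W^k/K$. By Lemma \ref{odd} we have $X=W^kY$, so $|Y:K|=r$, and $Y$ normalizes all $nk$ factors of $K$.

Apply Lemma \ref{primes}(ii) with every $n_i$ equal to the odd number among $n-1$ and $n$, and let $y\in A_n^k$ have order $d=\prod q_{ij}$. Then $C_K(y)\simeq A^{k'}$, where $k'\in\{3k,4k\}$ is the number of orbits of $y$. By Lemma \ref{coprime}, the group $C_Y(y)$ contains $C_K(y)$ with index $r$. It normalizes each of the $k'$ factors.

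Let $m\in\omega(C_Y(y))$. Then $md\in\omega(W^k)$, so $W^k$ has commuting elements $w$ and $y'$ of orders $m$ and $d$. By Lemma \ref{primes}(ii), the image of $y'$ in $A_n^k$ has the same cycle types as $y$, up to the order of the factors, and so generates its own centralizer. Hence $w\in C_K(y')\simeq A^{k'}$. Thus $\omega(C_Y(y))=\omega(A^{k'})$, although $A$ is $k'$-closed; a contradiction. The last claim follows because the trivial group is $k$-closed for every $k$.
\smallskip

\textsl{Proof of Theorem 4.} Put $W_1=A_m$ and $W_i=W_{i-1}\wr A_{p_i}$. These groups are perfect and have trivial centre. By Lemma \ref{closed}, we may assume that $W_i$ is $(3\cdot4^{l-i})$-closed for every $i$. Let $n$ be the degree of the top group of $W_i$. A proper normal subgroup of $W_i$ lies in the base group (which is trivial for $i=1$), so its order is not divisible by any prime in $(n/2,n]$. These primes form a coclique of size at least $4$ in $GK(W_i)$, so their product is not in $\omega(W_i^3)$. The group $W_1$ is recognizable by \cite{Gor}. Theorem 3 now shows, by induction, that every $W_i$ is recognizable. The normal subgroups of $W_l$ form a chain with $l$ nonabelian factors, so its nonsoluble length is $l$.
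\smallskip

\textsl{Proof of Theorem 1.} In (i) we have $m\geq56\cdot4^2$, so $L^4$ is recognizable by \cite[Theorem 1]{YGSV}, and Theorem 2 applies. For alternating groups, (ii) is the case $l=2$ of Theorem 4.

Each of the remaining groups $L$ is recognizable \cite[Theorem 2.1]{Survey}, satisfies $(|L|,|\Out L|)=1$, and has at least four connected components in its prime graph \cite{Wil,Kon}. A product of four primes from different components is not in $\omega(L^3)$. So the condition on normal subgroups in Theorem 3 holds. Suppose that $X$ contains $L^3$ with prime index $r$, normalizes its factors, and is isospectral to $L^3$. Then $r\in\pi(L)$, so $X$ induces inner automorphisms on $L^3$ and is the direct product of $L^3$ and a group of order $r$. Take primes $s_1,s_2,s_3$ from three different components not containing $r$. Then $rs_1s_2s_3\in\omega(X)\setminus\omega(L^3)$, a contradiction. So $L$ is $3$-closed, and Theorem 3 applies.
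\smallskip

\textsl{Proof of Theorem 5.} Take $K$ from Lemma \ref{top}. By Lemma \ref{primes}, one of $n$ and $n-1$ is a sum of distinct primes $q_1,q_2,q_3>n/5$. If $r\in\pi(K)$, then $rq_1q_2q_3\in\omega(G)$ by Lemma \ref{fixed}, whereas this number is not in $\omega(S_n)$. So $G$ is $A_n$ or $S_n$. Next, one of $n-2$ and $n-3$ is a sum of three distinct odd primes. Twice their product lies in $\omega(S_n)\setminus\omega(A_n)$, and hence $G\simeq T$.
\smallskip

\textsl{Remark.} Let $n\geq5$ be odd and $W=A_5\wr A_n$. Let $V$ be the sum-zero submodule of the permutation module $\mathbb F_5^n$, on which $W$ acts through $A_n$. We show that $\omega(V\rtimes W)=\omega(W)$, so that $W$ is not recognizable. Let $g\in V\rtimes W$ map to $\sigma\in A_n$. If $\sigma$ is an $n$-cycle, then $g$ has the same order as its image in $W$. Otherwise $\sigma$ has at least three orbits, and $|g|$ divides $30|\sigma|$. Break the cycles of $\sigma$ into cycles of prime power length and fixed points. This preserves its order and parity and does not reduce the number of orbits. For $r=2,3,5$ we can then choose three different orbits, the one for $r$ having length with the greatest $r$-part, and place an element of order $r$ at one of its points. This gives an element of $W$ of order $30|\sigma|$.

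\end{document}
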